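\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kac}{\mathtt{a}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\DTS}{\mathcal{BPS}}
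\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tW}{\tilde{W}}
\DeclareMathOperator{\BPS}{BPS}
\DeclareMathOperator{\HO}{\mathbf{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Real}{Re}

\title[Polynomial fermionization]{Polynomial fermionization of preprojective BPS sheaves and BPS Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform the canonical cubic potential of a tripled quiver by an arbitrary polynomial in each of the added loops. For every quiver and dimension vector we determine the resulting BPS cohomology and its Lie bracket. We also express the BPS sheaf in terms of the BPS sheaves of deformed preprojective algebras, and prove that it is pure.
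\smallbreak
Davison's boson-fermion correspondence computes the BPS cohomology when the polynomials are monomials of a common degree. In the quadratic case our results answer his questions on the purity of the BPS sheaf and on the BPS Lie algebra, and prove his conjecture on framed moduli spaces. The proofs use no homogeneity. They rest on a smooth alteration of the coarse moduli space, which parametrises modules generated by an eigenvector of the loops.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $Q$ be a finite quiver, possibly with loops and multiple arrows. Its double $\overline{Q}$ has a reversed arrow $a^*$ for each $a\in Q_1$, and its triple $\tQ$ has in addition a loop $\omega_i$ at each vertex $i\in Q_0$. To a potential $W$ on $\tQ$, Kontsevich and Soibelman \cite{KS} attach a cohomological Hall algebra $\mathcal{A}_{\tQ,W}$. By the work of Davison and Meinhardt \cite{DM}, it contains a Lie superalgebra
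\[
\g_{\tQ,W}=\bigoplus_{0\neq\dd\in\mathbb{N}^{Q_0}}\BPS_{\tQ,W,\dd}[-1],
\]
the \emph{BPS Lie algebra}, and there is a PBW isomorphism $\Sym(\g_{\tQ,W}\otimes\HO(\mathrm{B}\CC^*))\cong\mathcal{A}_{\tQ,W}$ of graded vector spaces. The \emph{BPS cohomology} $\BPS_{\tQ,W,\dd}$ is the hypercohomology of a monodromic mixed Hodge module $\DTS_{\tQ,W,\dd}$, the \emph{BPS sheaf}, on the coarse moduli space $\Msp_{\dd}(\tQ)$.
\smallbreak
For the cubic potential
\[
\tW=\sum_{i\in Q_0}\omega_i\sum_{a\in Q_1}[a,a^*]
\]
the BPS Lie algebra lies in even degrees, and its $\dd$th piece has Poincar\'e polynomial $\kac_{Q,\dd}(q^{-1})$, where $\kac_{Q,\dd}$ is the Kac polynomial \cite{Dav17}. Davison \cite{Dav21} discovered that mass terms change the parity. His main theorem says that for $\mu\in\CC^{Q_0}$ and $\tW^{\mu}=\tW+\frac12\sum_i\mu_i\omega_i^2$, the BPS cohomology is that of $\tW$ if $\mu\cdot\dd=0$, and is shifted by one degree otherwise. In \cite[\S3.3]{Dav21} he extends the calculation to $\tW+\frac1n\sum_i\mu_i\omega_i^n$. The method is deformed dimensional reduction \cite{DP}, which requires a quasi-homogeneous potential. The argument compares two symmetric algebras after a direct image, and does not give the BPS sheaf or the bracket. This leaves the following question.

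\begin{question}\label{mainq}
Let $P=(P_i)_{i\in Q_0}$ be any tuple of polynomials $P_i\in z\CC[z]$, and put
\[
\tW^P=\tW+\sum_{i\in Q_0}P_i(\omega_i).
\]
What are the BPS cohomology, the BPS Lie algebra and the BPS sheaves of $(\tQ,\tW^P)$?
\end{question}
We answer all three parts.

\subsection{Curves of deformed preprojective algebras}
For $\lambda\in\CC^{Q_0}$, let $\Pi_{Q,\lambda}$ be the quotient of $\CC\overline{Q}$ by the relation $\sum_a[a,a^*]+\sum_i\lambda_ie_i=0$, as in \cite{CBH}. The element $\omega=\sum_i\omega_i$ is central in the Jacobi algebra of $\tW^P$, and the quotient by $\omega-t$ is $\Pi_{Q,P'(t)}$. So the Jacobi algebra is the family of deformed preprojective algebras over the parametrised curve
\[
P'=(P_i')_{i\in Q_0}\colon\A^1\rightarrow\CC^{Q_0};
\]
see \cite{CKV} and \cite[\S4]{Gin}. The potentials $\tW^\mu$ correspond to lines through the origin.
\smallbreak
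The algebra $\Pi_{Q,\lambda}$ can have a $\dd$-dimensional module only if $\lambda$ lies in the hyperplane $\dd^{\perp}=\{\lambda\mid\lambda\cdot\dd=0\}$. The curve meets this hyperplane at the critical points of
\[
P_{\dd}\coloneqq\sum_{i\in Q_0}\dd_iP_i .
\]
Rational curves in a threefold fibred in ADE surfaces are counted by such intersections with root hyperplanes \cite{BKL}. This suggests that the BPS cohomology should see $P$ only through the vanishing cycles of the single polynomial $P_{\dd}$.

\subsection{Main results}
The function $\Tr(\tW^P)$ may have several critical values, so our vanishing cycle functor $\phi_f$ is the sum over all of them. For the potentials of \cite{Dav21} this changes nothing; see also Remark \ref{values}. Let $\LL=\HO_c(\A^1,\QQ)$. For $p\in z\CC[z]$ and $m\geq1$, define monodromic mixed Hodge structures
\[
\EE(p)=\HO(\A^1,\phi_p\QQ_{\A^1}),\qquad \VV_m=\EE(z^{m+1})\otimes\LL^{-1/2}.
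\]
Then $\EE(0)=\QQ$, while for $p\neq0$ the space $\EE(p)$ lies in degree one and has dimension $\deg p-1$.

\begin{thmx}\label{thmA}
For all $Q$, $P$ and $\dd\neq0$ there is an isomorphism of cohomologically graded monodromic mixed Hodge structures
\begin{equation}\label{mainiso}
\BPS_{\tQ,\tW^P,\dd}\cong\BPS_{\tQ,\tW,\dd}\otimes\EE(P_{\dd}).
\end{equation}
In particular $\BPS_{\tQ,\tW^P,\dd}$ is pure, and
\[
\sum_{j}\dim(\BPS^j_{\tQ,\tW^P,\dd})\,q^{j/2}=
\begin{cases}
(\deg P_{\dd}-1)\,\kac_{Q,\dd}(q^{-1})&\text{if }P_{\dd}\neq0,\\
q^{-1/2}\,\kac_{Q,\dd}(q^{-1})&\text{if }P_{\dd}=0.
\end{cases}
\]
\end{thmx}
The main theorem of \cite{Dav21} is the case $P_i=\frac12\mu_iz^2$. The next three theorems go beyond \cite{Dav21} in that case as well. Define a product $\EE(p_1)\otimes\EE(p_2)\rightarrow\EE(p_1+p_2)$ to be scalar multiplication if $p_1=0$ or $p_2=0$, and zero otherwise.

\begin{thmx}\label{thmB}
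The isomorphisms \eqref{mainiso} can be chosen to form an isomorphism of Lie superalgebras
\[
\g_{\tQ,\tW^P}\cong\bigoplus_{\dd\neq0}\g_{\tQ,\tW,\dd}\otimes\EE(P_{\dd}),\qquad[\alpha\otimes a,\beta\otimes b]=[\alpha,\beta]\otimes ab.
\]
Thus the even part is the subalgebra $\bigoplus_{P_{\dd}=0}\g_{\tQ,\tW,\dd}$ of $\g_{\tQ,\tW}$, and the odd part is an abelian ideal.
\end{thmx}
For $P_i=\frac12\mu_iz^2$ the right hand side is the Lie algebra $\g^{\mu}$ of \cite[\S4.2]{Dav21}. So the answer to \cite[Question 4.3]{Dav21} is yes for every $\mu$. This was shown there for $\mu=0$, and for generic $\mu$, where the bracket vanishes by parity. Davison, Hennecart and Schlegel Mejia \cite{DHSM} have identified $\g_{\tQ,\tW}$ with the positive half of a generalised Kac--Moody algebra, so Theorem \ref{thmB} describes $\g_{\tQ,\tW^P}$ explicitly.
\smallbreak
We turn to sheaves. Embed $\Msp_{\dd}(\overline{Q})\times\A^1$ in $\Msp_{\dd}(\tQ)$ as the locus where $\omega$ acts by a scalar. For $\lambda\in\dd^\perp$ the algebra $\Pi_{Q,\lambda}$ has a BPS sheaf $\DTS_{\Pi_{Q,\lambda},\dd}$ on $\Msp_{\dd}(\overline{Q})$, whose definition is recalled in \eqref{2dBPS}.

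\begin{thmx}\label{thmC}
For all $Q$, $P$ and $\dd\neq0$, the monodromic mixed Hodge module $\DTS_{\tQ,\tW^P,\dd}$ is pure and supported on $\Msp_{\dd}(\overline{Q})\times\A^1$.
\begin{enumerate}
\item If $P_{\dd}\neq0$, and $m_c$ denotes the order of vanishing of $P'_{\dd}$ at $c$, then
\[
\DTS_{\tQ,\tW^P,\dd}\cong\bigoplus_{P_{\dd}'(c)=0}\left(\DTS_{\Pi_{Q,P'(c)},\dd}\boxtimes\QQ_{\{c\}}\right)\otimes\VV_{m_c}.
\]
\item There is a complex $\BB_{\dd}$ on $\Msp_{\dd}(\overline{Q})\times\dd^\perp$, independent of $P$ and restricting to $\DTS_{\Pi_{Q,\lambda},\dd}$ over each $\lambda\in\dd^\perp$, such that whenever $P_{\dd}=0$,
\[
\DTS_{\tQ,\tW^P,\dd}\cong(\id\times P')^*\BB_{\dd}\otimes\LL^{-1/2}.
\]
In this case no nonzero summand is supported over a single point of $\A^1$.
\end{enumerate}
\end{thmx}
Purity was proved for $P=0$ in \cite{Dav20}. For $\tW^\mu$ it is asked for in \cite[Question 4.2]{Dav21}.
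\smallbreak
Finally, let $\ff\in\mathbb{N}^{Q_0}$, and form $Q_{\ff}$ by adding to $Q$ a vertex $\infty$ and $\ff_i$ arrows $\infty\rightarrow i$ for each $i$. Let $\mathscr{N}_{\ff,\dd}$ be the smooth moduli space of $(\dd,1)$-dimensional representations of the triple of $Q_{\ff}$ that are generated at $\infty$. Let $X(\ff,\dd)$ be the corresponding Nakajima quiver variety. Write $\tW^P_{\ff}$ for the cubic potential of $Q_{\ff}$ plus $\sum_{i\in Q_0}P_i(\omega_i)$.

\begin{thmx}\label{thmD}
The reduced critical locus of $\Tr(\tW^P_{\ff})$ on $\mathscr{N}_{\ff,\dd}$ is smooth. On each of its components, the perverse sheaf underlying $\phi_{\Tr(\tW_{\ff}^P)}\IC_{\mathscr{N}_{\ff,\dd}}$ is a shifted constant sheaf. Moreover
\[
\HO(\mathscr{N}_{\ff,\dd},\phi_{\Tr(\tW^P_{\ff})}\IC_{\mathscr{N}_{\ff,\dd}})\cong\HO(X(\ff,\dd),\IC_{X(\ff,\dd)})\otimes\EE(P_{\dd})\otimes\LL^{-1/2}.
\]
\end{thmx}
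For quadratic monomials this proves the trivial monodromy conjecture of \cite[\S4.3]{Dav21}, together with the formula derived from it there. The case $P=0$ is \cite[Prop.~6.3]{Dav20}.
\smallbreak
All four theorems come from one observation. The representations of $\tQ$ equipped with a generating eigenvector of $\omega$ form a smooth variety, which is proper and generically finite over $\Msp_{\dd}(\tQ)$ when simple modules exist. So the intersection complex of $\Msp_{\dd}(\tQ)$ is a summand of a direct image from this variety, \emph{before any potential is chosen}. On this variety, near its critical locus, $\Tr(\tW^P)$ is the sum of $P_{\dd}$ and a nondegenerate quadratic form, and this remains true in families. We then interpolate between $\tW^P$ and $\tW$ using the polynomials $P_i((1-s)z+su)$.
\smallbreak
Several ingredients have precedents. Our computation of the critical locus follows the one for framed tripled quivers in \cite{Dav20,Dav21}. The local calculation of vanishing cycles is the transverse case of dimensional reduction; compare \cite{DP} and \cite[\S6]{COZZ}. For $P=0$, BPS cohomology is related to the cohomology of Nakajima varieties in \cite{DHSM,BD}. Full flags, in place of our single vector, are used to reach smooth quiver varieties in \cite{HLRV,DGT}. Davison and Hennecart \cite{DH} use them to prove tautological generation for preprojective and deformed preprojective algebras, which correspond to linear $P$. Hennecart and Jindal \cite{HJ} study BPS Lie algebras for a different class of deformations, $\tW+W_0$ with $W_0$ a potential on $\overline{Q}$, by deformed dimensional reduction.

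\section{Cohomological DT theory for tripled quivers}

\subsection{Vanishing cycles}
All functors are derived. We use monodromic mixed Hodge modules as in \cite[\S2]{DM} and \cite[\S2.4]{Dav21}. The square root $\LL^{1/2}$ lies in degree one. A complex is \emph{pure} if its $j$th cohomology is pure of weight $j$ for all $j$. Intersection complexes are normalised to have weight zero, so that $\IC_Z=\QQ_Z\otimes\LL^{-\dim Z/2}$ for smooth $Z$. We omit direct images along closed embeddings from the notation.
\smallbreak
For a regular function $f$ on a variety $Z$ we put $\phi_f=\bigoplus_{c\in\CC}\phi^{\mathrm{mon}}_{f-c}$. Only finitely many summands are nonzero on any given object. We use the following standard facts \cite{DM,Mas,Sai}.
\begin{itemize}
\item[(V1)] The functor $\phi_f$ is exact, and commutes with proper direct images and smooth inverse images. We have $\phi_0=\id$. If $Z$ is smooth, $\phi_f\QQ_Z$ is supported on the critical locus of $f$.
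\item[(V2)] There is a natural Thom--Sebastiani isomorphism $\phi_{f_1}\mathcal{F}_1\boxtimes\phi_{f_2}\mathcal{F}_2\cong\phi_{f_1\boxplus f_2}(\mathcal{F}_1\boxtimes\mathcal{F}_2)$. It is associative, symmetric and compatible with (V1).
\item[(V3)] A morphism is invertible if the underlying morphism of constructible complexes is. The stalk of $\phi_f\mathcal{F}$ at $x$ is that of $R\Gamma_{\{\Real f\leq\Real f(x)\}}\mathcal{F}$.
\end{itemize}
For $Z'\subset Z$ closed, applying $\phi_f$ to $\mathcal{F}\rightarrow\mathcal{F}|_{Z'}$ gives a \emph{restriction morphism} $\phi_f\mathcal{F}\rightarrow\phi_{f|_{Z'}}(\mathcal{F}|_{Z'})$, natural in $\mathcal{F}$.
\smallbreak
The object $\EE(z^{m+1})$ is given by the local system on $\CC^*$ formed by the reduced cohomology of the fibres of $z^{m+1}$. This has finite monodromy and no invariants. Hence $\VV_m$ is pure, of dimension $m$ and in degree zero; also $\VV_1=\QQ$. At a zero $c$ of $p'$ of order $m_c$, the function $p-p(c)$ is the $(m_c+1)$th power of an \'etale coordinate. So for nonconstant $p$,
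\begin{equation}\label{onevar}
\phi_p\IC_{\A^1}\cong\bigoplus_{p'(c)=0}\QQ_{\{c\}}\otimes\VV_{m_c}.
\end{equation}

\subsection{Moduli spaces and BPS sheaves}
Fix $\dd\neq0$ and put $|\dd|=\sum_i\dd_i$. Let $V$ be the vector space of representations $x=(x_a,x_{a^*})$ of $\overline{Q}$ on $\bigoplus_i\CC^{\dd_i}$, and let $G=\prod_i\GL_{\dd_i}$, with Lie algebra $\gl_{\dd}$. We write $\Tr$ for the total trace, $\mathfrak{s}\subset\gl_{\dd}$ for its kernel, and $\xi^\circ=\xi-\Tr(\xi)/|\dd|$ for the traceless part of $\xi\in\gl_{\dd}$. A vector $\lambda\in\CC^{Q_0}$ defines a central element of $\gl_{\dd}$, of trace $\lambda\cdot\dd$. The moment map $\mm(x)=\sum_a[x_a,x_{a^*}]$ takes values in $\mathfrak{s}$.
\smallbreak
Writing $\omega=\eta+t$ with $\eta\in\mathfrak{s}$ and $t$ scalar, we obtain
\[
\Msp_{\dd}(\tQ)=M\times\A^1,\qquad M\coloneqq(V\times\mathfrak{s})/\!\!/G.
\]
The locus $\eta=0$ in $M$ is $\Msp_{\dd}(\overline{Q})=V/\!\!/G$. If there is a simple $\dd$-dimensional $\CC\tQ$-module, put $K=\IC_M$. In this case $\dim M=\dim V$, which is even, since $G/\CC^*$ acts freely with closed orbits on the open set of simple modules. If there is no such module, put $K=0$. Let $\KK_{\dd}=K\boxtimes\QQ_{\A^1}$. The definitions of \cite{DM} then read
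\[
\DTS_{\tQ,W,\dd}=\phi_{\Tr(W)}\KK_{\dd}\otimes\LL^{-1/2},\qquad
\g_{\tQ,W,\dd}=\HO(\Msp_{\dd}(\tQ),\phi_{\Tr(W)}\KK_{\dd})=\BPS_{\tQ,W,\dd}\otimes\LL^{1/2}.
\]
For $\lambda\in\dd^\perp$, the trace of $\tW+\sum_i\lambda_i\omega_i$ does not depend on $t$. Its BPS sheaf is therefore $\DTS_{\Pi_{Q,\lambda},\dd}\boxtimes\IC_{\A^1}$, where
\begin{equation}\label{2dBPS}
\DTS_{\Pi_{Q,\lambda},\dd}\coloneqq\phi_{\Tr(\eta(\mm+\lambda))}K.
\end{equation}
We will see that this is supported on $\Msp_{\dd}(\overline{Q})$. For $\lambda=0$ it is the preprojective BPS sheaf of \cite{Dav17}. The only calculation of BPS cohomology that we import is the following.

\begin{theorem}[{\cite{Dav17}; see \cite[Thm.~2.8]{Dav21}}]\label{kacthm}
Write $\kac_{Q,\dd}(q)=\sum_j\kac_{Q,\dd,j}q^j$. Then $\g_{\tQ,\tW,\dd}\cong\bigoplus_j(\LL^{-j})^{\oplus\kac_{Q,\dd,j}}$.
\end{theorem}

\subsection{The BPS Lie algebra}\label{liesec}
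Let $\JH$ be the morphism from the stack $\mathfrak{M}_{\dd}(\tQ)$ of representations to $\Msp_{\dd}(\tQ)$, and consider the constructible complex $\RR_{\dd}=\JH_*\IC_{\mathfrak{M}_{\dd}(\tQ)}$. Direct sum of modules is a finite morphism $\oplus$ of coarse moduli spaces. The Hall correspondence for the zero potential, with the sign twist of \cite[\S1.6]{DM}, defines a product
\[
\ast\colon\oplus_*(\RR_{\dd}\boxtimes\RR_{\ee})\rightarrow\RR_{\dd+\ee}.
\]
We use two results of \cite[\S\S4--6]{DM}.
\begin{itemize}
\item[(H1)] For $\dd\neq0$ we have ${}^{\mathfrak{p}}\tau^{\leq1}\RR_{\dd}\cong\KK_{\dd}$. The product induced by $\ast$ on total perverse cohomology is supercommutative.
\item[(H2)] Vanishing cycle functors commute with $\JH_*$. Thus $\mathcal{A}_{\tQ,W}=\bigoplus_{\dd}\HO(\phi_{\Tr(W)}\RR_{\dd})$, and its product is the Thom--Sebastiani isomorphism followed by $\phi_{\Tr(W)}(\ast)$.
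\end{itemize}
Statement (H1) involves no potential, and the commutation in (H2) holds for each critical value separately. So both apply with our convention for $\phi$.
\smallbreak
The complex $\oplus_*(\KK_{\dd}\boxtimes\KK_{\ee})$ lies in perverse degree two. Its commutator morphism to $\RR_{\dd+\ee}$ therefore factors through ${}^{\mathfrak{p}}\tau^{\leq2}\RR_{\dd+\ee}$, and by (H1) it vanishes on the second perverse cohomology. Hence it lifts to a morphism
\begin{equation}\label{bracket}
\mathsf{b}_{\dd,\ee}\colon\oplus_*(\KK_{\dd}\boxtimes\KK_{\ee})\rightarrow\KK_{\dd+\ee},
\end{equation}
which does not depend on a potential. By (H2) and (V2), for every $W$ the bracket of $\g_{\tQ,W}$ is the Thom--Sebastiani isomorphism followed by $\phi_{\Tr(W)}(\mathsf{b}_{\dd,\ee})$.

\subsection{Families of potentials}\label{famsec}
Let $B$ be a smooth variety. By a \emph{family over $B$} we mean a triple $(g,\lambda,\rho)$ of morphisms
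\[
g\colon B\rightarrow\A^1,\qquad\lambda\colon B\rightarrow\dd^\perp,\qquad\rho\colon\mathfrak{s}\times B\rightarrow\A^1,
\]
where $\rho$ is $G$-invariant and vanishes to order at least two along $\{0\}\times B$. A family determines a function and a complex on $M\times B$:
\[
F(x,\eta,b)=g(b)+\Tr\bigl(\eta(\mm(x)+\lambda(b))\bigr)+\rho(\eta,b),\qquad\Phi_B=\phi_F(K\boxtimes\QQ_B).
\]
It restricts to a family over any smooth closed subvariety $B'\subset B$, and there is a restriction morphism $\Phi_B\rightarrow\Phi_{B'}$.
\smallbreak
The main example is as follows. Let $S$ be smooth, and let $\PP=(\PP_i)$ be a tuple of polynomials in $z$ with coefficients in $\mathcal{O}(S)$; here we allow constant terms. Taylor expansion about $\omega=t$ shows that the function $\Tr(\tW^{\PP})$ on $\Msp_{\dd}(\tQ)\times S$ comes from the family over $B=\A^1\times S$ given by
\begin{equation}\label{taylor}
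g=\PP_{\dd}(t),\qquad\lambda_i=\PP_i'(t)-\frac{\PP'_{\dd}(t)}{|\dd|},\qquad\rho=\sum_{i\in Q_0}\sum_{j\geq2}\frac{\PP_i^{(j)}(t)}{j!}\Tr(\eta_i^j).
\end{equation}

\section{Generating eigenvectors and proofs of main results}

\subsection{An alteration of the coarse moduli space}\label{altsec}
Choose a vertex $k$ with $\dd_k>0$ and a nonzero vector $v\in\CC^{\dd_k}$. Let $H\subset G$ be the stabiliser of $v$. Its Lie algebra is $\h=\{\xi\in\gl_{\dd}\mid\xi v=0\}$. Put
\[
r=\dim H,\qquad n=\tfrac12\dim V-r.
\]
A pair $(x,\xi)\in V\times\h$ is a $\CC\tQ$-module on which $\omega$ acts by $\xi$. Let $U\subset V\times\h$ be the open set of modules generated by $v$, and define
\[
\pi\colon N\coloneqq U/H\rightarrow M,\qquad(x,\xi)\mapsto(x,\xi^\circ).
\]

\begin{proposition}\label{summand}
The quotient $N$ is a smooth variety, either empty or of dimension $\dim V$, and $U\rightarrow N$ is a principal $H$-bundle. The morphism $\pi$ is projective, and $K$ is a direct summand of $\pi_*\IC_N$.
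\end{proposition}
\begin{proof}
Consider the triples $(x,\xi,w)\in V\times\gl_{\dd}\times\CC^{\dd_k}$ for which $w$ generates the module $(x,\xi)$. They form a principal $G$-bundle over a noncommutative Hilbert scheme, which is projective over $\Msp_{\dd}(\tQ)$ \cite{King,ER}. Since $G$ acts transitively on nonzero vectors $w$, the closed subscheme of triples with $\xi w=0$ is $G\times_HU$. Thus $N$ is a closed subscheme of the Hilbert scheme, and $U\rightarrow N$ is a principal $H$-bundle. Smoothness and the dimension follow.
\smallbreak
The projective morphism $N\rightarrow\Msp_{\dd}(\tQ)=M\times\A^1$ lands in the hypersurface $\det(\eta_k+t)=0$. This equation is monic in $t$, so the hypersurface is finite over $M$. Hence $\pi$ is projective.
\smallbreak
For the last assertion we may assume that $K\neq0$. Let $(x,\eta)\in V\times\mathfrak{s}$ be a simple module. After a change of basis, $v$ is an eigenvector of $\eta_k$, say with eigenvalue $c$. Then $(x,\eta-c)$ is simple, so it lies in $U$, and $\pi$ maps it to $(x,\eta)$. Therefore $\pi$ is a dominant projective morphism between irreducible varieties of the same dimension. Over a smooth dense open subset of $M$ it is finite \'etale, and there the trace splits off the constant sheaf from $\pi_*\QQ_N$. By the decomposition theorem, $\IC_M$ is a summand of $\pi_*\IC_N$.
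\end{proof}

Let $V^\circ=\{x\in V\mid(x,0)\in U\}$. The locus $\xi=0$ in $N$ is the smooth closed subvariety $Y=V^\circ/H$. It has codimension $r$, and is projective over $\Msp_{\dd}(\overline{Q})$. Since $V^\circ\times\h\subset U$, the vector bundle $V^\circ\times_H\h$ over $Y$ is an open neighbourhood of $Y$ in $N$. Using the trace pairing to restrict elements of $\gl_{\dd}$ to $\h$, define
\[
\XX=\{(x,\lambda)\in V^\circ\times\dd^\perp\mid(\mm(x)+\lambda)|_{\h}=0\}/H\ \subset\ Y\times\dd^\perp .
\]
Let $\kappa\colon\XX\rightarrow\dd^\perp$ be the projection, and put $X=\kappa^{-1}(0)$. The fibres of $\kappa$ are Nakajima quiver varieties with a one-dimensional framing at $k$. We record the following fact:
\begin{equation}\label{key}
\text{if }(x,\xi)\in U\text{ and }x\text{ is a critical point of }\Tr(\xi\,\mm(-)),\text{ then }\xi=0.
\end{equation}
Indeed, being a critical point means that $\xi$ commutes with all $x_a$ and $x_{a^*}$. Then $\ker\xi$ is a submodule containing $v$, so it is the whole module.
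\smallbreak
The next lemma is well known \cite{Nak,CBVdB}. We include a proof, by the scaling argument of \cite{Slo}.

\begin{lemma}\label{trivial}
The map $\mm|_{\h}\colon V^\circ\rightarrow\h^*$ is a submersion. The morphism $\kappa$ is smooth of relative dimension $2n$, and is a trivial $C^\infty$ fibre bundle.
\end{lemma}
\begin{proof}
By \eqref{key}, no nonzero $\xi\in\h$ annihilates the image of the differential of $\mm|_{\h}$ at a point of $V^\circ$. This proves the first two assertions.
\smallbreak
Let $\CC^*$ act with weight one on $x$ and weight two on $\lambda$. Then $\XX$ is equivariantly projective over the affine cone $\Msp_{\dd}(\overline{Q})\times\dd^\perp$. Choose homogeneous generators $f_j$ of the coordinate ring of this cone, of degrees $l_j>0$, and a common multiple $l$ of the $l_j$. The function $\nu=\sum_j|f_j|^{2l/l_j}$ on $\XX$ is $C^\infty$, proper, and homogeneous of positive degree under $\mathbb{R}_{>0}$.
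\smallbreak
The $\mathbb{R}_{>0}$-action preserves $X$, so $(\kappa,\nu)$ is a submersion along $X\cap\{\nu=1\}$. As $\{\nu=1\}$ is compact, it is a submersion along $\{\nu=1,\ |\kappa|<\epsilon\}$ for some $\epsilon>0$. By homogeneity it is a submersion along $\{\nu\geq1,\ |\kappa|<\epsilon\}$. Using a partition of unity, lift the coordinate vector fields on the ball $|\lambda|<\epsilon$ to vector fields that annihilate $\nu$ wherever $\nu\geq2$. The proper function $\nu$ is bounded along their integral curves. So, as in Ehresmann's theorem, their flows trivialise $\kappa$ over the ball. By scaling, $\kappa$ is trivial over every ball centred at the origin. It is therefore a fibre bundle over a contractible base, and so trivial.
\end{proof}

\subsection{Vanishing cycles on the alteration}
Let $(g,\lambda,\rho)$ be a family over $B$, and write $F$ also for the induced function on $N\times B$. Let $\XX_B=\XX\times_{\dd^\perp}B$, a closed subvariety of $Y\times B$, and let $\kappa\colon\XX_B\rightarrow B$ again denote the projection. By Lemma \ref{trivial} we have $\HO(\XX,\QQ)\cong\HO(X,\QQ)$, and $\XX_B$ is homeomorphic to $X\times B$ over $B$. So for a complex $\mathcal{G}$ on $B$, cup product with classes pulled back from $\XX$ gives a natural isomorphism
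\begin{equation}\label{kunneth}
\HO(X,\QQ)\otimes\HO(B,\mathcal{G})\cong\HO(\XX_B,\kappa^*\mathcal{G}).
\end{equation}

\begin{proposition}\label{morse}
The critical set of $F$ on $N\times B$ is the preimage in $\XX_B$ of the critical set of $g$. There is an isomorphism
\[
\phi_F(\IC_N\boxtimes\QQ_B)\cong\kappa^*\phi_g\QQ_B\otimes\LL^{-n},
\]
which commutes with the restriction morphisms to smooth closed subvarieties $B'\subset B$.
\end{proposition}
\begin{proof}
Since $\mm(x)+\lambda(b)$ is traceless, on $U\times B$ we have
\[
F=g(b)+\Tr\bigl(\xi(\mm(x)+\lambda(b))\bigr)+\rho(\xi^\circ,b).
\]
By \eqref{key}, the derivative in $x$ vanishes exactly when $\xi=0$. Along $\xi=0$, the derivative in $\xi$ is $(\mm(x)+\lambda(b))|_{\h}$ and the derivative in $b$ is $dg$. This gives the critical set. In particular $\phi_F\QQ_{N\times B}$ is supported on $\XX_B$.
\smallbreak
Take the external product of the Gysin morphism $\QQ_Y\otimes\LL^r\rightarrow\QQ_N$ with $\QQ_B$, and apply $\phi_F$. As $F=g$ on $Y\times B$, we obtain by (V1) a morphism
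\[
\gamma\colon(\QQ_Y\boxtimes\phi_g\QQ_B)\otimes\LL^r\rightarrow\phi_F\QQ_{N\times B}.
\]
It commutes with restriction to $B'$, because restriction is induced by the morphism $\QQ_B\rightarrow\QQ_{B'}$ on the other factor. It suffices to prove that $\gamma|_{\XX_B}$ is invertible, since tensoring with $\LL^{-\dim V/2}$ then gives the result. By (V3) we can check this on stalks, in the analytic topology.
\smallbreak
Near a point of $\XX_B$, choose linear fibre coordinates $\xi_1,\ldots,\xi_r$ on the vector bundle $V^\circ\times_H\h$. The function $F-g$ vanishes on the zero section, so
\[
F=g+\sum_{j=1}^r\xi_jy_j
\]
for some holomorphic functions $y_j$. Since $\rho$ vanishes to second order, the restrictions of the $y_j$ to $Y\times B$ are the components of the section $(\mm+\lambda)|_{\h}$ of the dual bundle. They vanish at our point, and by Lemma \ref{trivial} their differentials along $Y$ are independent there. Hence the $\xi_j$, the $y_j$ and the projection to $B$ extend to a local isomorphism of $N\times B$ with $\CC^{2r}\times\CC^{2n}\times B$, under which $Y\times B$ is the locus $\xi=0$.
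\smallbreak
In these coordinates the Gysin morphism is pulled back from $\CC^{2r}$. By the naturality in (V2), we are reduced to the function $f=\sum_j\xi_jy_j$ at the origin of $\CC^{2r}$. Let $D$ be the product of a ball in the variables $\xi$ and a ball in the variables $y$. By (V3), the map on stalks is the restriction map
\[
\HO(D,D\cap\{\xi\neq0\})\rightarrow\HO(D,D\cap\{\Real f>0\}).
\]
Both of these open subsets of $D$ project onto the punctured $\xi$-ball with nonempty convex fibres. The inclusion of one in the other is therefore a homotopy equivalence, and the map is invertible.
\end{proof}

Let $\varpi\colon\XX_B\rightarrow\Msp_{\dd}(\overline{Q})\times B$ be the restriction of $\pi\times\id_B$. It is projective. By (V1) and Proposition \ref{morse},
\begin{equation}\label{push}
\phi_F(\pi_*\IC_N\boxtimes\QQ_B)\cong\varpi_*\kappa^*\phi_g\QQ_B\otimes\LL^{-n},
\end{equation}
compatibly with restriction. By Proposition \ref{summand}, $\Phi_B$ is a direct summand of \eqref{push}. In particular it is supported on $\Msp_{\dd}(\overline{Q})\times B$.

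\begin{corollary}\label{rigid}
Let $(g,\lambda,\rho)$ be a family over $B$, and let $B'\subset B$ be smooth and closed. In the following statements all arrows are induced by restriction.
\begin{enumerate}
\item If $\HO(B,\phi_g\QQ_B)\rightarrow\HO(B',\phi_g\QQ_{B'})$ is invertible, then so is $\HO(M\times B,\Phi_B)\rightarrow\HO(M\times B',\Phi_{B'})$.
\item If $(\phi_g\QQ_B)|_{B'}\rightarrow\phi_g\QQ_{B'}$ is invertible, then so is $\Phi_B|_{M\times B'}\rightarrow\Phi_{B'}$.
\item Suppose that $B=B'\times\A^1$, with $B'$ embedded as any fibre over $\A^1$, and that $g$ and $\lambda$ are pulled back from $B'$. Then $\pr_*\Phi_B\rightarrow\Phi_{B'}$ is invertible, where $\pr\colon M\times B\rightarrow M\times B'$ is the projection.
\end{enumerate}
\end{corollary}
\begin{proof}
The three morphisms in the conclusions are defined for any complex on $M$ in place of $K$, and are natural in that complex. A retract of an isomorphism is an isomorphism. So by Proposition \ref{summand} we may replace $K$ by $\pi_*\IC_N$ and use \eqref{push}. Then (1) follows from \eqref{kunneth}, and (2) from proper base change for $\varpi$. In (3) we have $\XX_B=\XX_{B'}\times\A^1$, so \eqref{push} is pulled back along $\pr$, and the claim follows from the contractibility of $\A^1$.
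\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
Let $S=\A^2$, with coordinates $(s,u)$, and put
\[
\PP_i(z)=P_i\bigl((1-s)z+su\bigr).
\]
This tuple does not depend on a dimension vector. Let $F_{\dd}$ be the function $\Tr(\tW^{\PP})$ on $\Msp_{\dd}(\tQ)\times S$. For a smooth closed subvariety $T\subset S$, define
\[
\g_{\dd}(T)=\HO\bigl(\Msp_{\dd}(\tQ)\times T,\phi_{F_{\dd}}(\KK_{\dd}\boxtimes\QQ_T)\bigr).
\]
This is the hypercohomology of $\Phi_{\A^1\times T}$ for the family \eqref{taylor}. We will use the point $S_0=\{(0,0)\}$ and the line $S_1=\{s=1\}$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Over $S_0$ we have $F_{\dd}=\Tr(\tW^P)$, and over $S_1$ we have $F_{\dd}=\Tr(\tW)+P_{\dd}(u)$. Using (V2) for the isomorphism on the right, restriction gives a diagram
\begin{equation}\label{zigzag}
\g_{\tQ,\tW^P,\dd}=\g_{\dd}(S_0)\longleftarrow\g_{\dd}(S)\longrightarrow\g_{\dd}(S_1)\cong\g_{\tQ,\tW,\dd}\otimes\EE(P_{\dd}).
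\end{equation}
We claim that both arrows are invertible. On $\A^1\times S$ we have $g=P_{\dd}(w)$, where $w=t+s(u-t)$. The functions $(w,u-t,s)$ are global coordinates on $\A^1\times S$. On $\A^1\times S_0$ we have $w=t$, and on $\A^1\times S_1$ we have $w=u$. So for each $T\in\{S,S_0,S_1\}$, the map $w\colon\A^1\times T\rightarrow\A^1$ is a trivial fibration in affine spaces. By (V1), pulling back along $w$ gives isomorphisms
\[
\EE(P_{\dd})\cong\HO(\A^1\times T,\phi_g\QQ),
\]
and these commute with restriction. The claim now follows from Corollary \ref{rigid}(1).
\smallbreak
Tensoring \eqref{zigzag} with $\LL^{-1/2}$ gives \eqref{mainiso}. Purity and the Poincar\'e polynomial follow from Theorem \ref{kacthm} and \eqref{onevar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For each $T$ as above, define a bilinear operation by the composition
\begin{align*}
\g_{\dd}(T)\otimes\g_{\ee}(T)&\cong\HO\bigl(\phi_{F_{\dd}\boxplus F_{\ee}}(\KK_{\dd}\boxtimes\KK_{\ee}\boxtimes\QQ_{T\times T})\bigr)\\
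&\rightarrow\HO\bigl(\phi_{F_{\dd+\ee}\circ(\oplus\times\id)}(\KK_{\dd}\boxtimes\KK_{\ee}\boxtimes\QQ_T)\bigr)\\
&\cong\HO\bigl(\phi_{F_{\dd+\ee}}(\oplus_*(\KK_{\dd}\boxtimes\KK_{\ee})\boxtimes\QQ_T)\bigr)\\
&\rightarrow\g_{\dd+\ee}(T).
\end{align*}
The first step is (V2). The second is restriction to the diagonal of $T\times T$, and uses that the trace of a potential is additive on direct sums. The third is (V1) for the finite morphism $\oplus$. The last is induced by $\mathsf{b}_{\dd,\ee}\boxtimes\id$, with $\mathsf{b}_{\dd,\ee}$ as in \eqref{bracket}. Each step commutes with restriction from $S$ to $T$. So the isomorphisms in \eqref{zigzag} respect these operations.
\smallbreak
For $T=S_0$ the operation is the bracket of $\g_{\tQ,\tW^P}$, by \S\ref{liesec}. For $T=S_1$, each function above is the external sum of $\Tr(\tW)$ and a function on $T\times T$ or $T$. Restriction to the diagonal involves only the second factor, and $\mathsf{b}_{\dd,\ee}$ only the first. By (V2), the operation is therefore
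\[
(\alpha\otimes a,\beta\otimes b)\mapsto[\alpha,\beta]\otimes(a\cup b),
\]
where $\cup\colon\EE(P_{\dd})\otimes\EE(P_{\ee})\rightarrow\EE(P_{\dd+\ee})$ is the Thom--Sebastiani isomorphism followed by restriction to the diagonal of $\A^2$. No Koszul sign appears, since $\g_{\tQ,\tW}$ is even.
\smallbreak
It remains to compute $\cup$. If $P_{\dd}=0$, then $1\otimes b$ is the pullback of $b$ along the second projection of $\A^2$. The diagonal is a section of this projection, so $1\cup b=b$. The case $P_{\ee}=0$ is symmetric. If $P_{\dd}$ and $P_{\ee}$ are both nonzero, then $a\cup b$ has degree two, and $\EE(P_{\dd+\ee})$ vanishes in that degree.
\end{proof}

\begin{example}
Let $Q$ be the cyclic quiver with vertices $0,1,2$, and let $P=(z^2,z^3,-z^2-z^3)$. The potential $\tW^P$ is not quasi-homogeneous of positive weight. Write $1_i$ for the coordinate vectors and $\delta=(1,1,1)$. The Kac polynomial is $q+2$ for positive multiples of $\delta$, is $1$ for the positive real roots $l\delta\pm1_i$, and is zero otherwise. Theorem \ref{thmA} gives
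\[
\BPS_{\tQ,\tW^P,\dd}\cong\begin{cases}
\LL^{-3/2}\oplus(\LL^{-1/2})^{\oplus2}&\text{if }\dd=l\delta,\\
\QQ&\text{if }\dd=l\delta\pm1_0,\\
\VV_2&\text{if }\dd=l\delta\pm1_1,\\
\QQ^{\oplus2}&\text{if }\dd=l\delta\pm1_2,
\end{cases}
\]
and zero for all other $\dd$. Unlike for the potentials of \cite{Dav21}, both the multiplicity and the monodromy vary among the odd root spaces.
\end{example}

\subsection{Proof of Theorem \ref{thmC}}
Let $\BB_{\dd}$ be the complex $\Phi_{\dd^\perp}$ associated to the family $(0,\id,0)$ over $\dd^\perp$. Corollary \ref{rigid}(2), applied to a point $\lambda\in\dd^\perp$, gives
\begin{equation}\label{fibres}
\BB_{\dd}|_{M\times\{\lambda\}}\cong\DTS_{\Pi_{Q,\lambda},\dd}.
\end{equation}
This one complex determines $\Phi_B$ for every family.

\begin{proposition}\label{universal}
Let $(g,\lambda,\rho)$ be a family over $B$, and let $\Gamma\colon B\rightarrow\dd^\perp\times B$ be the graph of $\lambda$. Then
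\[
\Phi_B\cong(\id_M\times\Gamma)^*(\BB_{\dd}\boxtimes\phi_g\QQ_B).
\]
\end{proposition}
\begin{proof}
Consider the family $(g,\lambda,s\rho)$ over $B\times\A^1$, where $s$ is the new coordinate. Applying Corollary \ref{rigid}(3) at $s=0$ and at $s=1$, we may assume that $\rho=0$.
\smallbreak
Our family is then the restriction along $\Gamma$ of the family $(g\circ\pr_2,\pr_1,0)$ over $\dd^\perp\times B$. By (V2), the complex associated to the latter is $\BB_{\dd}\boxtimes\phi_g\QQ_B$. Since $\Gamma$ is a section of the smooth morphism $\pr_2$, the hypothesis of Corollary \ref{rigid}(2) holds by (V1), and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take the family \eqref{taylor} over $B=\A^1$ with $\PP=P$, so that $\DTS_{\tQ,\tW^P,\dd}=\Phi_B\otimes\LL^{-1/2}$. The statement on supports was noted after \eqref{push}. We have $g=P_{\dd}$, and $\lambda(t)=P'(t)$ whenever $P_{\dd}'(t)=0$.
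\smallbreak
Suppose that $P_{\dd}\neq0$. The formula in (1) follows from Proposition \ref{universal}, \eqref{onevar} and \eqref{fibres}. For $\lambda\in\dd^\perp$, the isomorphism \eqref{push} for the family $(0,\lambda,0)$ over a point shows that $\DTS_{\Pi_{Q,\lambda},\dd}$ is a summand of $\varpi_*\IC_{\kappa^{-1}(\lambda)}$. This is pure, because $\varpi$ is projective. The $\VV_m$ are pure too, so $\DTS_{\tQ,\tW^P,\dd}$ is pure.
\smallbreak
Suppose that $P_{\dd}=0$. Then $\phi_g\QQ_B=\QQ_B$ and $\lambda=P'$, so the formula in (2) is Proposition \ref{universal}. By \eqref{push}, $\DTS_{\tQ,\tW^P,\dd}$ is a summand of the pure complex $\varpi_*\IC_{\XX_B}$. The function $t$ is smooth on $\XX_B$, so by (V1) the functor $\phi_t$ annihilates this complex. But $\phi_t$ annihilates no nonzero object supported in a fibre of $t$. This proves the last assertion.
\end{proof}

\begin{example}\label{conifold}
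Let $Q$ be the cyclic quiver with two vertices, $P=\frac12(z^2,-z^2)$ and $\dd=(1,1)$. Then $C=\Msp_{\dd}(\overline{Q})$ is the conifold, and $\Msp_{\dd}(\tQ)=C\times\A^2$. With $t=\frac12(\omega_0+\omega_1)$ we have
\[
\Tr(\tW^P)=(\omega_0-\omega_1)(\mm_0+t).
\]
So the BPS sheaf is $\IC_C$, placed on the graph $t=-\mm_0$. Its support is a smoothing of the $A_1$ surface singularity, in agreement with Theorem \ref{thmC}(2). This shows that for $\mu\neq0$ and $\mu\cdot\dd=0$, the product $\Msp_{\dd}(\Pi_Q)\times\A^1$ in \cite[Lem.~4.1]{Dav21} has to be replaced by the family of the spaces $\Msp_{\dd}(\Pi_{Q,t\mu})$.
\end{example}

\subsection{Proof of Theorem \ref{thmD}}
Apply \S\ref{altsec} to the quiver $Q_{\ff}$, the dimension vector $(\dd,1)$ and the vertex $k=\infty$, and put $P_\infty=0$. Then $H=\prod_{i\in Q_0}\GL_{\dd_i}$ and $X=X(\ff,\dd)$. Adding a scalar to $\omega$ does not change the submodules of a module. So the formula $\omega=\xi^\circ+t$ defines an isomorphism $N\times\A^1\cong\mathscr{N}_{\ff,\dd}$. Under it, $\Tr(\tW^P_{\ff})$ is the function $F$ for the family \eqref{taylor} over $B=\A^1$, with $g=P_{\dd}$. Proposition \ref{morse} gives
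\[
\phi_{\Tr(\tW^P_{\ff})}\IC_{\mathscr{N}_{\ff,\dd}}\cong\kappa^*\phi_{P_{\dd}}\QQ_{\A^1}\otimes\LL^{-n-1/2}.
\]
If $P_{\dd}=0$, this is a shifted constant sheaf on the critical set $\XX_B$. Otherwise the critical set is a finite union of fibres of $\kappa$, and by \eqref{onevar} the sheaf is constant on each of them. In both cases the critical set is smooth, by Lemma \ref{trivial}. The formula for the cohomology is \eqref{kunneth}. \qed

\begin{remark}\label{values}
All of our isomorphisms respect the decomposition of $\phi$ by critical values. If one keeps only the critical value zero, the four theorems therefore remain true, with $\EE(P_{\dd})$ and the sum in Theorem \ref{thmC}(1) restricted to the critical points $c$ satisfying $P_{\dd}(c)=0$. The factor $\deg P_{\dd}-1$ is then replaced by the sum of the corresponding $m_c$.
\end{remark}

\section{Further directions}
\subsection{The full Hall algebra}
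Theorem \ref{thmA} and the PBW theorem determine $\mathcal{A}_{\tQ,\tW^P}$ as a graded vector space, and Theorem \ref{thmB} determines the commutators of BPS classes. We have not determined the commutators of their tautological descendants. The proof does not apply with $\RR_{\dd}$ in place of $\KK_{\dd}$, since the direct summands of a module can have different eigenvalues for $\omega$. The simplest open case seems to be the following.

\begin{question}
Suppose that $P_{\dd}\neq0$ for all $\dd\neq0$, so that $\g_{\tQ,\tW^P}$ is odd and abelian. Is $\mathcal{A}_{\tQ,\tW^P}$ an exterior algebra?
\end{question}

\subsection{Representation theory}
The correspondences of \cite[\S4.3]{Dav21}, together with Theorem \ref{thmD}, give an action of $\mathcal{A}_{\tQ,\tW^{\mu}}$ on a sum of shifts of the cohomology of the varieties $X(\ff,\dd)$, which no longer depends on a conjecture. Theorem \ref{thmB} concerns only raising operators. It does not address Costello's prediction, reported in \cite[\S4.2]{Dav21}, that odd elements have nonzero brackets in a doubled BPS Lie algebra. These modules are a natural place to test it.

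\end{document}
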